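\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\rB{\mathrm{B}}
\newcommand\rH{\mathrm{H}}
\newcommand\rS{\mathrm{S}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Hall{\rH^{*}_{\PGL_n}}
\newcommand\Hev{\rH^{\mathrm{even}}_{\PGL_n}}
\newcommand\HT{\rH^{*}_{T}}
\newcommand\inv{(\rH^{*}_{T})^{\rS_n}}
\newcommand\Tors{\mathrm{Tors}}
\newcommand\tsf{\operatorname{tsf}}
\newcommand\chern{\operatorname{c}}

\begin{document}

\title[On the higher torsion of $\rB\PGL_n$]{On the higher torsion in the cohomology\\ of the classifying space of $\PGL_n$}
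\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $n$ we find the exponent of the torsion in the integral cohomology of $\rB\PGL_n$ localized at an arbitrary maximal ideal, and we show that the Brauer class always attains it. It follows that, when $a\geq 2$ and $p^a$ divides $n$, the number of cyclic $p$-primary summands of order at least $p^a$ in degrees up to $m$ grows like $m^{n/p^a+a-1}$. It also follows that the product of the Brauer class with any power of the discriminant has order exactly $n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The integral cohomology ring $\Hall$ of the classifying space of the complex projective linear group is the ring of characteristic classes of projective bundles. Rationally it is a polynomial ring, so the main difficulty lies in its torsion. All the torsion is killed by $n$, and the first torsion class, the \emph{Brauer class} $\beta\in\rH^3_{\PGL_n}$, has order $n$. The earlier results closest to this paper are the following.

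\begin{enumerate}
\item For an odd prime $n=p$, Vistoli \cite{Vis}, building on work of Vezzosi \cite{Vez}, found all the groups $\rH^m_{\PGL_p}$ and described the ring in terms of the invariants of the Weyl group; see also \cite{KY}. In his description, an invariant kills $\beta$ exactly when it vanishes on a certain subgroup of order $p$ of the maximal torus.

\item The cohomology modulo $2$ is known for $n\equiv 2\pmod 4$ (\cite{KM}, \cite{Tod}), and Fan \cite{Fan} has computed the integral cohomology ring for $n=4$.

\item For general $n$ there are computations in low degrees (\cite{Gu1}, \cite{GZZZ}), and Gu \cite{Gu2} has constructed infinite families of classes of prime order.
\end{enumerate}

When $n$ is not squarefree a phenomenon appears that is absent from \cite{Vis}: there is torsion of order $p^2$, $p^3$, and so on. The purpose of this paper is to determine, for all $n$, where this higher torsion is supported and how fast it grows.

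The answer is expressed in terms of configurations of $n$ points on the affine line in characteristic $p$. Such a configuration $x$, taken up to translation, defines a maximal ideal of $\Hev$. It also has a symmetry number $s(x)$, a power of $p$, which measures its invariance under translations. We prove the following (precise statements are in Section~\ref{sec:main}).

\begin{enumerate}
\item After localizing at $x$, the torsion of $\Hall$ has exponent exactly $s(x)$, and $\beta$ has order $s(x)$. At all the other maximal ideals containing $p$ the exponent is $p$.

\item If $a\geq2$ and $p^a$ divides $n$, the number of cyclic $p$-primary summands of order at least $p^a$ in degrees up to $m$ is asymptotic to a positive multiple of $m^{n/p^a+a-1}$.

\item If $\delta$ is the Chern class of the adjoint representation that restricts to the discriminant, then $\delta^N\beta$ has order $n$ for every $N$.

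\item If $n=p^r$, then $\beta$ generates a free module over a polynomial ring in $r$ explicit Chern classes with coefficients in $\ZZ/n\ZZ$. For $r\geq3$ this cannot be seen by restricting to abelian subgroups.
\end{enumerate}

The upper bound in (1) is a transfer argument. The content is in the lower bound, and by (4) the method of \cite{Vis}, detection on abelian subgroups, cannot give it. We use two elementary observations instead. First, Euler's identity turns a relation $u\beta=0$ into an expression of a multiple of $u$ as a sum of $n$ conjugate translation-invariant polynomials (Lemma~\ref{lem:euler}). Second, a configuration with $p^a$ translation symmetries in characteristic $p$ lifts to a sum of regular $p$-gons in characteristic $0$, where the translations become rotations. On this lifting every such sum is divisible by $p^a$ (Proposition~\ref{prop:polygon}).

Several ingredients are borrowed. The operator $\nabla$ of Section~\ref{sec:brauer} is the first differential in the spectral sequence used by Gu \cite{Gu1}. The classes $\rho_l$ of Section~\ref{sec:rho} are those of \cite{Gu2}, and generalize the class $\rho$ of \cite{Vis}. The passage to the normalizer of the torus follows \cite{Vez} and \cite{Vis}. Restricting invariants to eigenspaces of elements of the Weyl group is a familiar idea from Springer's work \cite{Spr}.

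These results fall short of a computation of $\Hall$ like the one that \cite{Vis} gives for $n=p$. We obtain the order of growth of the number of summands, but neither the leading constant nor the individual groups. Also, the classes of high order that we exhibit have odd degree, so they give no information on the Chow ring.

\section{Notations and conventions}

We fix an integer $n\geq2$, a prime $p$, and an algebraic closure $k$ of $\FF_p$. We set $\omega=\mathrm{e}^{2\pi\mathrm{i}/p}$. For a Lie group $G$ we write $\rH^*_G$ for $\rH^*(\rB G,\ZZ)$, the direct sum of the cohomology groups. The torsion subgroup of $\Hall$ is denoted by $\Tors$.

Let $T\subseteq\PGL_n$ be the diagonal torus; its normalizer is $\rS_n\ltimes T$. We identify $\rH^*_{\GL_n}$ with the ring of symmetric polynomials in $\ZZ[x_1,\dots,x_n]$, and $\HT$ with the subring of $\ZZ[x_1,\dots,x_n]$ generated by the differences $x_i-x_j$. Thus $\HT$ is the kernel of the derivation
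\[
\nabla=\frac{\partial}{\partial x_1}+\dots+\frac{\partial}{\partial x_n}.
\]
The \emph{degree} of a polynomial is its ordinary degree, half of its cohomological degree. For $u\in\Hev$, the restrictions of $u$ to $\GL_n$ and to $T$ are the same polynomial, which we call $u_T\in\inv$. We set
\[
\delta=\chern_{n^2-n}(\mathfrak{gl}_n)\in\Hev,\qquad\text{so that}\qquad\delta_T=\prod_{i\neq j}(x_i-x_j).
\]

The extension of $\PGL_n$ by $\CC^*$ defines a fibration
\[
\rB\GL_n\longrightarrow\rB\PGL_n\longrightarrow K(\ZZ,3).
\]
The Brauer class $\beta$ is the pullback of the fundamental class. It generates $\rH^3_{\PGL_n}\simeq\ZZ/n\ZZ$.

By a \emph{point} we mean a ring homomorphism $h\colon\Hev\to k$. Since $\Hev$ is finitely generated (see Section~\ref{sec:prelim}), the kernels of the points are exactly the maximal ideals containing $p$. If $M$ is a module over $\Hev$, we denote by $M_h$ its localization at $\ker h$. Set
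\[
V=k^n/k\,(1,\dots,1).
\]
Each $x\in V$ defines a point $u\mapsto u_T(x)$. The points of this form, that is, those that factor through $\HT$, are called \emph{toral}.

For $x\in V$, let $W_x\subseteq\rS_n$ be its stabilizer. We define $s(x)$ as the largest power of $p$ that divides the sizes of all the orbits of $W_x$ on $\{1,\dots,n\}$.

Suppose that $p^a$ divides $n$. We then index the variables by the pairs $(i,g)$, with $1\leq i\leq n/p^a$ and $g\in\FF_p^a$. We let $V_a\subseteq V$ be the subspace of the classes of the vectors
\begin{equation}\label{eq:Va}
x_{i,g}=z_i+g_1\lambda_1+\dots+g_a\lambda_a\qquad(z_i,\lambda_j\in k).
\end{equation}
The vector \eqref{eq:Va} determines the $z_i$ and the $\lambda_j$, so $\dim V_a=n/p^a+a-1$.

\section{The main results}\label{sec:main}

\begin{theorem}\label{thm:local}
Let $h$ be a point. The exponent of the group $\Tors_h$ equals the order of the image of $\beta$ in it. This number is $s(x)$ if $h$ is the toral point defined by $x\in V$, and it is $p$ if $h$ is not toral.
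\end{theorem}

At $x=0$ the number $s(x)$ is the largest power of $p$ dividing $n$, and we recover the fact that $\Tors$ has exponent $n$. In general, $p^a$ divides $s(x)$ if and only if a permutation carries $x$ into $V_a$ (Lemma~\ref{lem:strata}).

Write the $p$-primary torsion of $\bigoplus_{i\leq m}\rH^i_{\PGL_n}$ as a direct sum of cyclic groups, and call $N_a(m)$ the number of summands of order at least $p^a$.

\begin{theorem}\label{thm:growth}
Let $p^r$ be the largest power of $p$ dividing $n$, and let $1\leq a\leq r$. Then
\[
N_a(m)\sim C\,m^{d_a}\qquad\text{as }m\to\infty,
\]
where $C=C(n,p,a)$ is a positive constant,
\[
d_a=\frac{n}{p^a}+a-1\quad\text{for }a\geq2,\qquad\text{and}\qquad d_1=\max_{1\leq j\leq r}\Bigl(\frac{n}{p^j}+2j-1\Bigr).
\]
\end{theorem}

The case $a=1$ is a routine consequence of Quillen's theory, included for completeness. For $a<r$ we have $d_{a+1}<d_a$, unless $p=2$, $a\geq2$ and $n=2^{a+1}$. Outside this case, the same asymptotic formula therefore counts the summands of order exactly $p^a$.

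The torsion of maximal order can be exhibited explicitly. When $n=p^r$ we set
\[
\delta_i=\chern_{n(n-p^i)}(\mathfrak{gl}_n)\qquad(0\leq i\leq r-1),
\]
so that $\delta_0=\delta$.

\begin{theorem}\label{thm:explicit}\hfil
\begin{enumerate}[\upshape (a)]
\item For all $n$ and all $N\geq0$, the class $\delta^N\beta$ has order $n$.

\item If $n=p^r$, multiplication by $\beta$ embeds the polynomial ring
\[
(\ZZ/n\ZZ)[\delta_0,\dots,\delta_{r-1}]
\]
as a direct summand of the abelian group $\Hall$.

\item If $n=p^r$ with $r\geq2$, and $u\in\Hev$, then $u^N\beta$ has order $n$ for all $N$ if and only if $u_T$ does not vanish identically on $V_r$.

\item If $n=p^r$ with $r\geq3$, the non-zero class $(n/p)\delta\beta$ restricts to $0$ on every compact abelian subgroup of $\PGL_n$.
\end{enumerate}
\end{theorem}

For odd $p$, the next result shows that part (b) exhausts the restrictions to $V_r$ that occur in part (c). Its case $r=1$ is \cite[Proposition~3.1]{Vis}.

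\begin{proposition}\label{prop:image}
Let $n=p^r$ with $p$ odd. The image of the restriction homomorphism
\[
\inv\longrightarrow\FF_p[\lambda_1,\dots,\lambda_r]
\]
to the functions on $V_r$ is the ring of $n$-th powers of the invariants of $\GL_r(\FF_p)$. It is freely generated by the images of $\delta_0,\dots,\delta_{r-1}$.
\end{proposition}

The three theorems are proved in Section~\ref{sec:proofs}, and the proposition in Section~\ref{sec:inv}.

\section{Preliminaries on finiteness and transfers}\label{sec:prelim}

We use four standard facts. The first three are usually stated for compact groups, and apply here because $\rB\PGL_n\simeq\rB\mathrm{PU}_n$.

\begin{enumerate}[\upshape (F1)]
\item The ring $\Hev$ is finitely generated, and $\Hall$ is a finite module over it. So are $\rH^*(\rB G,\ZZ)$ and $\rH^*(\rB G,\FF_p)$, for every compact subgroup $G\subseteq\PGL_n$ (Venkov; see \cite[\S2]{Qui}).

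\item Every ring homomorphism $\rH^{\mathrm{even}}(\rB\PGL_n,\FF_p)\to k$ factors through the restriction to an elementary abelian $p$-subgroup. There are finitely many conjugacy classes of such subgroups (\cite{Qui}).

\item There is a homomorphism of graded $\Hall$-modules
\[
\tau\colon\rH^*_{\rS_n\ltimes T}\longrightarrow\Hall
\]
with $\tau(1)=1$. This is the transfer of Becker and Gottlieb \cite{BG}; the fiber has Euler characteristic $1$.

\item If $P\subseteq\rS_n$ is a subgroup and $\gamma\in\HT$, then $\prod_{\sigma\in P}\sigma\gamma$ is the restriction of an element of $\rH^{\mathrm{even}}_{P\ltimes T}$. This element is the multiplicative transfer of $\gamma$ along the covering $\rB T\to\rB(P\ltimes T)$ (\cite{Eve}, \cite{FM}).
\end{enumerate}

In (F4) the class $\gamma$ need not be homogeneous: one can multiply the covering by $\rB\CC^*$, homogenize $\gamma$ with the new variable, and set this variable equal to $1$ at the end.

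The restriction from $\PGL_n$ to $\rS_n\ltimes T$ is a rational isomorphism, so $\tau\otimes\QQ$ is its inverse. Since $\HT$ is torsion-free, it follows that $z$ and $\tau(z)$ have the same restriction to $T$, for every $z$.

For a subgroup of finite index we also have the ordinary transfer, denoted by $\tsf$, with its projection formula and its double coset formula.

\begin{lemma}\label{lem:orbit}
Suppose that a subgroup $P\subseteq\rS_n$ has an orbit with $s$ elements. Then $st$ restricts to $0$ on $P\ltimes T$ for every $t\in\Tors$. In particular $n\Tors=0$.
\end{lemma}

\begin{proof}
Let $P_1$ be the stabilizer of an index in this orbit, say the last one. Then $P_1\ltimes T$ is contained in the image of the embedding $\GL_{n-1}\to\PGL_n$ that sends $A$ to $\mathrm{diag}(A,1)$. As $\rH^*_{\GL_{n-1}}$ is torsion-free, $t$ vanishes on $P_1\ltimes T$. This subgroup has index $s$ in $P\ltimes T$, so the first assertion follows by transfer. For the second, take $P=\rS_n$ and apply $\tau$.
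\end{proof}

\section{On the Brauer class}\label{sec:brauer}

In this section we convert a relation $u\beta=0$ into an identity between polynomials. The first step is a consequence of Gu's computation in \cite{Gu1}; here is a direct proof.

\begin{lemma}\label{lem:wang}
If $u\in\Hev$ and $u\beta=0$, then $u_T=\nabla F$ for some symmetric polynomial $F$ with integer coefficients.
\end{lemma}

\begin{proof}
The group $\rB\CC^*$ acts on $\rB\GL_n$ by tensoring with line bundles, and $\rB\PGL_n\to K(\ZZ,3)$ is the associated bundle. Let $Y\to S^3$ be its pullback along a generator of $\pi_3K(\ZZ,3)$. The clutching map $S^2\times\rB\GL_n\to\rB\GL_n$ of $Y$ is the restriction of the action to $\CC\mathbb{P}^1\subseteq\rB\CC^*$. In cohomology it sends a symmetric polynomial $F$ to
\[
F(x_1+t,\dots,x_n+t)=F+t\,\nabla F,
\]
where $t$ generates $\rH^2(S^2,\ZZ)$. Hence the Wang sequence of $Y$ contains, up to signs, the exact sequence
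\[
\rH^{j+2}_{\GL_n}\xrightarrow{\ \nabla\ }\rH^j_{\GL_n}\xrightarrow{\ \iota_*\ }\rH^{j+3}(Y,\ZZ),
\]
in which $\iota_*$ is the Gysin map of a fiber. The class $\iota_*(1)$ is the pullback of $\pm\beta$. By the projection formula, $\iota_*(u_T)$ is the pullback of $\pm u\beta$, which is $0$.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $\Phi\in\inv$ be homogeneous of degree $w$, and suppose that $\Phi=\nabla F$ for a symmetric polynomial $F$ with integer coefficients. Then there are $Q_1,\dots,Q_n\in\HT$ such that $\sigma Q_j=Q_{\sigma(j)}$ for all $\sigma\in\rS_n$, and
\[
Q_1+\dots+Q_n=(1-n-w)\,\Phi.
\]
\end{lemma}

\begin{proof}
Set
\[
Q_j=\frac{\partial}{\partial x_j}\bigl(F-x_j\Phi\bigr).
\]
Since $\nabla\Phi=0$, we have $\nabla(F-x_j\Phi)=\Phi-\Phi=0$. The derivation $\nabla$ commutes with $\partial/\partial x_j$, so $Q_j\in\HT$. The symmetry of $F$ and $\Phi$ gives $\sigma Q_j=Q_{\sigma(j)}$. Finally, by Euler's identity,
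\[
\sum_jQ_j=\nabla F-n\Phi-\sum_jx_j\frac{\partial\Phi}{\partial x_j}=\Phi-n\Phi-w\Phi.\qedhere
\]
\end{proof}

\section{On $\FF_p^a\subseteq\rS_n$}\label{sec:polygon}

Let $a\geq1$, and assume that $p^a$ divides $n$. The group $\FF_p^a$ acts freely on the indices, an element $e$ sending $(i,g)$ to $(i,g+e)$. This embeds $\FF_p^a$ into $\rS_n$.

\begin{lemma}\label{lem:strata}
For $x\in V$, the number $s(x)$ is divisible by $p^a$ if and only if $\sigma x\in V_a$ for some $\sigma\in\rS_n$.
\end{lemma}

\begin{proof}
An element $e\in\FF_p^a$ changes the vector \eqref{eq:Va} by a multiple of $(1,\dots,1)$. So if $x\in V_a$, then $W_x$ contains $\FF_p^a$, and the size of each of its orbits is divisible by $p^a$.

Conversely, represent $x$ by a multiset $X=\{x_1,\dots,x_n\}$ in $k$, and let $L\subseteq k$ be the finite group of the $t$ such that $X+t=X$. Two indices $i$ and $j$ are in the same orbit of $W_x$ exactly when $x_j-x_i\in L$. So the orbit of $i$ has $\mu_i|L|$ elements, where $\mu_i$ is the multiplicity of $x_i$ in $X$.

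Suppose that all these numbers are divisible by $p^a$. Choose a subgroup $L'\subseteq L$ of order $\min(p^a,|L|)$, and a surjection $\FF_p^a\to L'$, written as $g\mapsto\sum_jg_j\lambda_j$. The multiplicities of $X$ are constant on the cosets of $L'$, and are divisible by $p^a/|L'|$. Hence $X$ is a union of $n/p^a$ translates of the multiset $\{\sum_jg_j\lambda_j\}_{g\in\FF_p^a}$, as required.
\end{proof}

Now we lift $V_a$ to characteristic $0$. For $g\in\FF_p$ set
\[
[g]=\frac{\omega^g-1}{\omega-1}\in\ZZ[\omega].
\]
Then $[g+e]=\omega^e[g]+[e]$, and $[g]$ reduces to $g$ in $\ZZ[\omega]/(\omega-1)=\FF_p$. Let $R$ be the polynomial ring over $\ZZ[\omega]$ in the variables $z_i$ and $\lambda_j$, and define a ring homomorphism
\[
\psi\colon\ZZ[x_1,\dots,x_n]\longrightarrow R,\qquad\psi(x_{i,g})=z_i+[g_1]\lambda_1+\dots+[g_a]\lambda_a.
\]
The numbers $[g]$ are the vertices of a regular $p$-gon. For $\Phi\in\HT$, the reduction of $\psi(\Phi)$ modulo $\omega-1$ is the restriction of $\Phi$ to $V_a$.

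\begin{proposition}\label{prop:polygon}
Let $\Phi\in\inv$ be homogeneous of degree divisible by $p$. If $\Phi=\nabla F$ for a symmetric polynomial $F$ with integer coefficients, then $\psi(\Phi)\in p^aR$.
\end{proposition}

\begin{proof}
Let $e\in\FF_p^a$ act on the $\ZZ[\omega]$-algebra $R$ by fixing the $z_i$ and sending $\lambda_j$ to $\omega^{e_j}\lambda_j$. Then
\[
\psi(x_{i,g+e})=e\cdot\psi(x_{i,g})+\sum_j[e_j]\lambda_j.
\]
The last term does not depend on $(i,g)$, so it disappears from differences. Therefore the restriction of $\psi$ to $\HT$ is $\FF_p^a$-equivariant.

Take the polynomials $Q_{i,g}\in\HT$ of Lemma~\ref{lem:euler}, and call $w$ the degree of $\Phi$. We get
\[
(1-n-w)\,\psi(\Phi)=\sum_i\sum_{e\in\FF_p^a}\psi(Q_{i,e})=\sum_i\sum_{e\in\FF_p^a}e\cdot\psi(Q_{i,0}).
\]
Each monomial of $R$ is an eigenvector for $\FF_p^a$, so the sum over the group multiplies it by $p^a$ or by $0$. Hence the right-hand side lies in $p^aR$. Since $1-n-w$ is prime to $p$, so does $\psi(\Phi)$.
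\end{proof}

\begin{corollary}\label{cor:lower}
If $u\in\Hev$ and $p^{a-1}u\beta=0$, then $u_T$ vanishes on $V_a$.
\end{corollary}

\begin{proof}
The hypothesis passes to the homogeneous components of $u$, so we may assume that $u$ is homogeneous. We have $p^{a-1}u^p\beta=0$. By Lemma~\ref{lem:wang}, the proposition applies to $\Phi=p^{a-1}u_T^p$. As $R$ is torsion-free, this gives $\psi(u_T)^p\in pR\subseteq(\omega-1)R$. The ring $R/(\omega-1)R$ is a domain, so $\psi(u_T)\in(\omega-1)R$.
\end{proof}

\section{Localization}\label{sec:loc}

Here is the upper bound at the toral points.

\begin{proposition}\label{prop:upper}
For each $x\in V$ there is a class $u\in\Hev$ such that $u_T(x)\neq0$ and $s(x)\,u\,\Tors=0$.
\end{proposition}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $W_x$. Some orbit of $W_x$ has a size that is not divisible by $p\,s(x)$. It is a union of orbits of $P$, whose sizes are powers of $p$, so one of these sizes divides $s(x)$. By Lemma~\ref{lem:orbit}, $s(x)t$ restricts to $0$ on $P\ltimes T$ for all $t\in\Tors$.

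Take any $y\in\rH^{\mathrm{even}}_{P\ltimes T}$, transfer it to $\rS_n\ltimes T$, and set $u=\tau(\tsf y)$. Then
\[
s(x)\,t\,u=\tau\bigl(\tsf(s(x)\,t\,y)\bigr)=0\qquad\text{for all }t\in\Tors.
\]
Moreover, writing $y_T$ for the restriction of $y$ to $T$, the double coset formula gives
\[
u_T=\sum_{\sigma\in\rS_n/P}\sigma y_T.
\]
It remains to choose $y$ so that this sum does not vanish at $x$.

Let $\mathfrak m\subseteq\HT$ be the kernel of the evaluation at $x$. It is a maximal ideal, and $\kappa=\HT/\mathfrak m$ is a finite field. Let $D\subseteq\rS_n$ be the stabilizer of $\mathfrak m$. The group $D$ acts on $\kappa$, and the kernel of this action is $W_x$. The trace $\operatorname{Tr}\colon\kappa\to\kappa^D$ is non-zero and $\kappa$ is perfect, so there is $c\in\kappa$ with $\operatorname{Tr}(c^{|P|})\neq0$.

By the Chinese remainder theorem, there is $\gamma\in\HT$ that maps to $c$ in $\kappa$ and lies in $\sigma\mathfrak m$ for all $\sigma\notin D$. By (F4) we can choose $y$ with $y_T=\prod_{\pi\in P}\pi\gamma$. If $\sigma\notin D$, then $\sigma\gamma\in\mathfrak m$, hence $\sigma y_T\in\mathfrak m$. If $\sigma\in D$, then $\sigma y_T$ maps to $\sigma(c^{|P|})$ in $\kappa$, because $P$ acts trivially on $\kappa$. Therefore
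\[
u_T(x)=[W_x:P]\,\operatorname{Tr}\bigl(c^{|P|}\bigr)\neq0.\qedhere
\]
\end{proof}

\section{The classes $\rho_l$}\label{sec:rho}

We turn to the points that are not toral. Let $\overline\beta$ be the reduction of $\beta$ modulo $p$. For $l\geq1$ define $\rho_l\in\rH^{2p^l+2}_{\PGL_n}$ as the integral Bockstein of
\[
\mathrm{P}^{p^{l-1}}\cdots\mathrm{P}^p\,\mathrm{P}^1\,\overline\beta,
\]
where $\mathrm{P}^i$ is the Steenrod power, to be read as $\mathrm{Sq}^{2i}$ when $p=2$. By construction $p\rho_l=0$.

Let $E\subseteq\PGL_n$ be an elementary abelian $p$-subgroup. The commutator of liftings to $\GL_n$ of two elements $e,e'\in E$ is a scalar $\omega^{\langle e,e'\rangle}$. This defines an alternating form on $E$, the \emph{commutator form}, which we extend to $E\otimes k$. Let $\varphi$ be the map of $E\otimes k$ induced by the Frobenius of $k$.

For $\chi\in\rH^1(\rB E,\FF_p)=E^\vee$, write $\xi_\chi$ for its Bockstein in $\rH^2(\rB E,\FF_p)$. These classes generate a polynomial ring $A\simeq\operatorname{Sym}E^\vee$. The cohomology $\rH^*(\rB E,\FF_p)$ is a free $A$-module, and the $p$-th power of every element of $\rH^{\mathrm{even}}(\rB E,\FF_p)$ lies in $A$. So the ring homomorphisms $\rH^{\mathrm{even}}(\rB E,\FF_p)\to k$ correspond bijectively to the vectors $v\in E\otimes k$, by the rule $\xi_\chi\mapsto\chi(v)$. We denote by $h_v$ the resulting point of $\Hev$. We say that $v$ is \emph{general} if it does not lie in $E'\otimes k$ for any proper subgroup $E'\subseteq E$.

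\begin{lemma}\label{lem:rho}
Suppose that the commutator form of $E$ is non-zero and that $v\in E\otimes k$ is general. Then $h_v(\rho_l)\neq0$ for some $l$. Furthermore, $u\beta\neq0$ for every $u\in\Hev$ with $h_v(u)\neq0$.
\end{lemma}

\begin{proof}
Write the form as $\sum_i\chi_i\wedge\chi_i'$, with the $\chi_i$ and $\chi'_i$ linearly independent, and let $\xi_i$ and $\xi_i'$ be their Bocksteins. The restriction of $\beta$ to $E$ is the class of the central extension of $E$ by $\CC^*$ induced by $\GL_n$, and such an extension is determined by its commutators. So this restriction is, up to sign, the integral Bockstein of $\sum_i\chi_i\chi_i'$. Modulo $p$ we obtain
\[
\overline\beta|_E=\pm\sum_i(\xi_i\chi_i'-\chi_i\xi_i')\neq0.
\]
The Steenrod operation in the definition of $\rho_l$ replaces $\xi_i$ and $\xi_i'$ in this formula with their $p^l$-th powers. Hence $\rho_l$ restricts modulo $p$ to $\pm\sum_i(\xi_i^{p^l}\xi_i'-\xi_i\xi_i'^{\,p^l})$, and
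\[
h_v(\rho_l)=\pm\langle v,\varphi^lv\rangle.
\]

The span of the vectors $\varphi^iv$ is stable under $\varphi$, so it is defined over $\FF_p$. Since $v$ is general, it is all of $E\otimes k$. Thus for some $i<j$ we have
\[
0\neq\langle\varphi^iv,\varphi^jv\rangle=\langle v,\varphi^{j-i}v\rangle^{p^i},
\]
and this proves the first assertion.

If $h_v(u)\neq0$, then $u^p$ restricts modulo $p$ to a non-zero element of $A$. This is not a zero divisor in $\rH^*(\rB E,\FF_p)$, so $u^p\beta\neq0$.
\end{proof}

\begin{lemma}\label{lem:nontoral}
The points that are not toral are exactly the points $h_v$, where $E$ has non-zero commutator form and $v\in E\otimes k$ is general.
\end{lemma}

\begin{proof}
Toral points vanish on torsion classes, so by Lemma~\ref{lem:rho} the points in the statement are not toral.

Conversely, let $h$ be any point. The ring $\Hev/p$ embeds into $\rH^{\mathrm{even}}(\rB\PGL_n,\FF_p)$, which is finite over it by (F1), so $h$ extends to the larger ring. By (F2) we have $h=h_v$ for some $E$ and some $v\in E\otimes k$. After shrinking $E$ we may assume that $v$ is general. If the commutator form of $E$ is zero, the inverse image of $E$ in $\GL_n$ consists of commuting diagonalizable matrices. Then $E$ is conjugate to a subgroup of $T$, and $h$ is toral.
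\end{proof}

\section{The proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that $h$ is the toral point defined by $x\in V$, and write $s(x)=p^a$. By Proposition~\ref{prop:upper}, the group $\Tors_h$ is killed by $p^a$. If $a=0$ there is nothing more to prove. Otherwise $p^a$ divides $n$, and by Lemma~\ref{lem:strata} we may assume that $x\in V_a$, since permuting the coordinates does not change $h$. By Corollary~\ref{cor:lower}, every class that kills $p^{a-1}\beta$ lies in $\ker h$. So $p^{a-1}\beta$ is non-zero in $\Tors_h$.

Suppose that $h$ is not toral. By Lemmas \ref{lem:nontoral} and \ref{lem:rho}, some $\rho_l$ is invertible at $h$; since $p\rho_l=0$, the group $\Tors_h$ is killed by $p$. The image of $\beta$ in it is non-zero, by the second assertion of Lemma~\ref{lem:rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
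Set $M_a=p^{a-1}\Tors/p^a\Tors$. By (F1), this is a finite graded module over the finitely generated graded $\FF_p$-algebra $\Hev/p$, and $N_a(m)$ is the dimension of its part of degree at most $m$. If the support of $M_a$ has dimension $d\geq1$, its Hilbert function is eventually a non-negative quasi-polynomial of degree $d-1$, and so $N_a(m)\sim Cm^d$ with $C>0$. We need to show that $d=d_a$.

Each group $\Tors_h$ is killed by $p^r$. Hence $h$ is in the support of $M_a$ if and only if the exponent of $\Tors_h$ is at least $p^a$.

Let $a\geq2$. By Theorem~\ref{thm:local} and Lemma~\ref{lem:strata}, the points of the support are the toral points defined by the elements of $V_a$. By (F1), $\HT$ is finite over $\Hev$. Therefore $d=\dim V_a=d_a$.

For $a=1$, the support consists of the image of $V_1$, which has dimension $n/p<d_1$, and of the points that are not toral. By Lemma~\ref{lem:nontoral}, (F1) and (F2), the closure of the latter set has dimension equal to the largest rank of an elementary abelian subgroup $E$ with non-zero commutator form.

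Write such a subgroup as $E=E'\times E''$, where $E''$ is the radical of the form and $E'$ has rank $2j>0$. The inverse image of $E'$ in $\GL_n$ is a Heisenberg group. It has a unique irreducible representation on which $\CC^*$ acts by scalar multiplication, and this has dimension $p^j$. So $\CC^n=\CC^{p^j}\otimes\CC^{n/p^j}$, and the liftings of $E''$ act on the second factor by commuting matrices. Thus $E''$ embeds into a maximal torus of $\PGL_{n/p^j}$, and the rank of $E$ is at most $2j+n/p^j-1$. For each $j\leq r$ this bound is attained, by taking for $E''$ the whole $p$-torsion subgroup of the torus. Hence $d=d_1$.
\end{proof}

For the last theorem we need the restrictions of the $\delta_i$. Let $n=p^r$. By Dickson's theorem \cite{Dic},
\[
\prod_{g\in\FF_p^r}(1+g_1\lambda_1+\dots+g_r\lambda_r)=1+q_{r-1}+\dots+q_0
\]
in $\FF_p[\lambda_1,\dots,\lambda_r]$, where $q_i$ is homogeneous of degree $n-p^i$. The $q_i$ are algebraically independent and generate the ring of invariants of $\GL_r(\FF_p)$. On $V_r$, each linear form $\sum_jg_j\lambda_j$ occurs $n$ times among the $n^2$ weights of $\mathfrak{gl}_n$. So the total Chern class of $\mathfrak{gl}_n$ restricts to the $n$-th power of the product above, and
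\begin{equation}\label{eq:dickson}
(\delta_i)_T|_{V_r}=q_i^{\,n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For part (a), let $p$ be any prime factor of $n$, and $p^r$ its largest power dividing $n$. Since $k$ is infinite, $V_r$ contains a vector with distinct coordinates, and there $\delta_T$ is non-zero. By Theorem~\ref{thm:local}, $\delta^N\beta$ has order $p^r$ in the localization at this point. So the order of $\delta^N\beta$ is a multiple of $n$. It also divides $n$.

For part (b), let $f$ be a polynomial with integer coefficients, non-zero modulo $n$, such that $f(\delta_0,\dots,\delta_{r-1})\beta=0$. Write $f=p^jf_0$, with $j\leq r-1$ and $f_0$ non-zero modulo $p$. Then $p^{r-1}f_0(\delta_0,\dots,\delta_{r-1})\beta=0$. By Corollary~\ref{cor:lower} and \eqref{eq:dickson} we have $f_0(q_0^n,\dots,q_{r-1}^n)=0$, contradicting the algebraic independence of the $q_i$. So the map is injective.

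In each degree its image is a free submodule of the $\ZZ/n\ZZ$-module $\Tors$. It is a direct summand of $\Tors$ because $\ZZ/n\ZZ$ is self-injective, and $\Tors$ is a direct summand of $\Hall$.

For part (c), let $I\subseteq\Hev$ be the annihilator of $(n/p)\beta$; it contains $p$. A point vanishes on $I$ exactly when $\beta$ has order $n$ in the localization at that point. Since $r\geq2$, Theorem~\ref{thm:local} and Lemma~\ref{lem:strata} show that these are the toral points defined by $V_r$. By the Nullstellensatz, a power of $u$ lies in $I$ if and only if $u_T$ vanishes on $V_r$.

For part (d), let $B\subseteq\PGL_n$ be a compact abelian subgroup. A central extension of $B$ by $\CC^*$ with trivial commutators splits. So the order of $\beta|_B$ is the order of the commutator pairing $B\times B\to\CC^*$. If this is less than $n$, then $(n/p)\beta|_B=0$.

If the order is $n$, the quotient of $B$ by the radical of the pairing contains $(\ZZ/n\ZZ)^2$. The irreducible constituents of the projective representation $\CC^n$ have dimension equal to the square root of the order of this quotient. So $\CC^n$ is irreducible, the radical is trivial, and $B\simeq(\ZZ/n\ZZ)^2$. Then $\mathfrak{gl}_n$ is the regular representation of $B$.

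Let $\xi$ and $\eta$ be the first Chern classes of two characters generating the dual of $B$. The total Chern class of $\mathfrak{gl}_n$ is congruent modulo $p$ to
\[
\prod_{i,j\in\FF_p}(1+i\xi+j\eta)^{p^{2r-2}},
\]
whose terms have degrees divisible by $p^{2r-2}$. For $r\geq3$ the number $n^2-n$ is not divisible by $p^{2r-2}$. Hence $\delta|_B$ is divisible by $p$, and $(n/p)\delta\beta$ restricts to $0$.
\end{proof}

\section{On the ring $\inv$}\label{sec:inv}

We finish with two statements of pure invariant theory. The first will give Proposition~\ref{prop:image}. For an elementary abelian $p$-group $L$, let $V(L)$ be the space of functions $L\to k$ modulo constants, on which $L$ acts by translations. It contains $\operatorname{Hom}(L,k)$.

\begin{lemma}\label{lem:power}
Let $p$ be odd and $L=\FF_p^r$, with $r\geq1$. The restriction to $\operatorname{Hom}(L,k)$ of an $L$-invariant polynomial function on $V(L)$ is a polynomial in $\lambda_1^{p^r},\dots,\lambda_r^{p^r}$, where the $\lambda_j$ are the standard coordinates.
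\end{lemma}

\begin{proof}
Let $F$ be invariant. Write $L=Z\times L'$, where $Z$ is one of the $r$ factors and $L'$ is the product of the others. Let $\sigma$ generate $Z$.

The functions on $L$ form a free $k[Z]$-module. So $\sigma$ acts on $V(L)$ with one Jordan block of size $p-1$, the others having size $p$. Since $p$ is odd, no block has size $1$, and therefore
\[
V(L)^Z\subseteq(\sigma-1)V(L).
\]
At a point of $V(L)^Z$ the differential of $F$ is $\sigma$-invariant, so it vanishes on $(\sigma-1)V(L)$. Hence the restriction of $F$ to $V(L)^Z$ has zero differential, and equals $G^p$ for a polynomial $G$. This $G$ is unique, so it is $L'$-invariant. For $r=1$ we are done.

For $r\geq2$ we use induction. As a representation of $L'$ we have
\[
V(L)^Z=V(L')\oplus\operatorname{Hom}(Z,k),
\]
with trivial action on the second summand. Expand $G$ in powers of the coordinate on this summand. The coefficients are $L'$-invariant polynomials on $V(L')$, and the inductive hypothesis applies to them. It follows that, in the restriction of $F$ to $\operatorname{Hom}(L,k)$, the variables $\lambda_j$ belonging to $L'$ occur with exponents divisible by $p^r$. Each variable belongs to $L'$ for a suitable choice of $Z$.
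\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:image}]
Here $V=V(\FF_p^r)$ and $V_r=\operatorname{Hom}(\FF_p^r,k)$. By Lemma~\ref{lem:power}, the restriction of an element of $\inv$ is the $n$-th power of a polynomial with coefficients in $\FF_p$. This polynomial is invariant under $\GL_r(\FF_p)$, which acts on $V_r$ through permutations of the indices. So the image is contained in $\FF_p[q_0^n,\dots,q_{r-1}^n]$, and \eqref{eq:dickson} gives the opposite inclusion.
\end{proof}

The second statement concerns the center of mass of $n$ points on a line, whose definition requires dividing by $n$. One might hope for a translation-equivariant substitute with a smaller denominator when the points are distinct, that is, after inverting the discriminant. There is none.

\begin{corollary}
Let $c$ and $N\geq0$ be integers. There is a symmetric polynomial $F$ with integer coefficients such that
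\[
F(x_1+t,\dots,x_n+t)=F(x_1,\dots,x_n)+c\,t\prod_{i\neq j}(x_i-x_j)^N
\]
if and only if $n$ divides $c$.
\end{corollary}

\begin{proof}
If $n$ divides $c$, take $F=(c/n)(x_1+\dots+x_n)\delta_T^N$. Conversely, the identity gives $\nabla F=c\,\delta_T^N$. Let $p^a$ divide $n$, with $a\geq1$. The degree of $\delta_T^N$ is divisible by $p$, so $c\,\psi(\delta_T)^N\in p^aR$ by Proposition~\ref{prop:polygon}. Since $\delta_T$ does not vanish on $V_a$, the polynomial $\psi(\delta_T)^N$ is non-zero modulo $\omega-1$. Hence $p^a$ divides $c$.
\end{proof}

\end{document}
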